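\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Emb}{\mathrm{Emb}}
\DeclareMathOperator{\inte}{int}

\title[Generic nodal sets at the boundary]{A short proof that generic Dirichlet nodal sets\\ meet the boundary orthogonally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Payne and Zhao recently proved that on a generic $C^k$ domain in $\R^n$, $k>n$, the nodal set of each Dirichlet eigenfunction is a hypersurface which meets the boundary at a right angle, along a $C^{k-1}$ submanifold. We give a short proof of their theorem. A single duality argument yields transversality both in the interior and on the boundary, without constructing a Green's function or a Poisson kernel. A change of coordinates and the product rule then yield the regularity and the right angle, without asymptotic expansions. We also relax the hypothesis $k>n$ to $k\geq 3$.
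\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the way in which nodal sets reach the boundary of a generic domain. Throughout, $n\geq 2$, a \emph{domain} is a bounded connected open set $\Om\subset\R^n$, and a \emph{Dirichlet eigenfunction} is a nonzero real function $u\in H^1_0(\Om)$ such that
\[
 -\Delta u=\lambda u \quad\text{in }\Om
\]
for some $\lambda\in\R$. Many degeneracies of eigenvalues and eigenfunctions can be removed by perturbing the domain or the operator \cite{Mic,Uhl,Alb,Hen}. Payne and Zhao \cite{PZ} showed that this includes degeneracies of the nodal set at the boundary. Our purpose is to give a simpler proof of their main result.

\begin{thm}[Payne--Zhao]\label{thm:main}
Suppose $k>n\geq 2$. Let $M$ be a smooth, compact, connected $n$-manifold with boundary for which the space $\Emb_k(M,\R^n)$ of $C^k$ embeddings is nonempty. Then for all $F$ in a residual subset of $\Emb_k(M,\R^n)$, every Dirichlet eigenfunction $u$ of $\Om=\inte F(M)$ has the following property:
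\begin{quote}
The set $N_u:=\overline{\{u=0\}\cap\Om}$ is a compact embedded hypersurface with boundary, and it meets $\partial\Om$ orthogonally. Its boundary $\partial N_u=N_u\cap\partial\Om$ is a $C^{k-1}$ embedded submanifold of $\partial\Om$.
\end{quote}
Here $N_u$ and $\partial N_u$ may be disconnected or empty.
\end{thm}

As in \cite{PZ}, the proof has a generic part and a geometric part. The generic part, Theorem \ref{thm:generic}, says that zero is a regular value of $u$ in $\Om$ and of $\partial_\nu u$ on $\partial\Om$. Uhlenbeck \cite[Theorem 9]{Uhl} stated it and outlined a proof. The complete proof in \cite[Sections 2 and 3]{PZ} constructs a reduced Green's function and a reduced Poisson kernel for $\Delta+\lambda$, studies their boundary behavior, and then runs three transversality arguments: for the eigenvalues, the interior and the boundary. We keep the framework of \cite{Uhl,Hen,PZ}, in which one pulls the equation back to a fixed manifold and applies a transversality theorem. But we impose the eigenvalue equation and the vanishing condition simultaneously, so that everything reduces to one solvability statement, Lemma \ref{lem:solve}. An obstruction to solvability is a function $G$ which, extended by zero, solves $(\Delta+\lambda)G=0$ across a piece of $\partial\Om$. It therefore vanishes by analyticity. We never need the boundary values of $G$, its singularity, or the multiplicity of $\lambda$. This use of duality is modeled on the proof of Runge approximation by Lax \cite{Lax} and Malgrange \cite{Mal}.

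For the geometric part, \cite[Sections 4 and 5]{PZ} reflects $u$ across $\partial\Om$, approximates it to second order by a homogeneous harmonic polynomial, and compares the two nodal sets. The $C^{k-1}$ regularity is obtained there by dividing $u$ by the first eigenfunction and applying the higher order boundary Harnack inequality of De Silva and Savin \cite{DS}. We retain the idea of a quotient, and observe that it also gives the angle. Let $\varphi$ solve $-\Delta\varphi=1$ with zero boundary values, and write $u=\varphi w$. The product rule shows that $\partial_\nu w=0$ at the boundary zeros of $w$, which is the asserted orthogonality. The regularity of $w$ and the boundary identity behind this observation are special cases of a theorem of Terracini, Tortone and Vita \cite[Theorem 1.2]{TTV}; see also \cite{Zha}. We do not use these results. In Section \ref{sec:bd} we derive what we need from classical Schauder theory by taking $\varphi$ as a coordinate. This is the partial hodograph transform of \cite{KN}, and it gains a derivative for the same reason that harmonic coordinates do \cite{DK}.

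The proof of Theorem \ref{thm:main} ends in Section \ref{sec:proof}. In Section \ref{sec:low} we add a compactness argument which removes the dependence of $k$ on the dimension.

\begin{prop}\label{prop:low}
Theorem \ref{thm:main} holds for every $n\geq2$ and $k\geq 3$.
\end{prop}

\section{Preliminaries}\label{sec:prelim}

We list the standard results that will be used. Fix $p\in(n,\infty)$ and set $\beta=1-n/p$. Let $\Om$ be a $C^k$ domain with $k\geq3$, and let $\nu$ be its outer unit normal. For $2\leq j\leq k$, write
\[
 X^j(\Om)=W^{j,p}(\Om)\cap W^{1,p}_0(\Om).
\]
By the Sobolev embedding, $W^{j,p}(\Om)\subset C^{j-1,\beta}(\overline\Om)$ and $W^{2,p}(\Om)$ is a Banach algebra.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} \emph{$L^p$ theory} \cite[Theorems 9.15 and 9.19]{GT}. The map $\Delta:X^j(\Om)\to W^{j-2,p}(\Om)$ is an isomorphism. Hence $\Delta+\lambda$ is Fredholm of index zero between the same spaces. By the usual bootstrap, if $v\in H^1_0(\Om)$ and $(\Delta+\lambda)v\in W^{k-2,p}(\Om)$, then $v\in X^k(\Om)$. In particular, Dirichlet eigenfunctions belong to $X^k(\Om)$.

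\item\label{E2} \emph{Schauder theory.} Let $U$ be of class $C^{k-1,\beta}$ on a closed half ball $\{|y|\leq R,\ y_n\geq0\}$, with $U=0$ on $\{y_n=0\}$. Suppose that $U$ solves a uniformly elliptic equation $\sum a^{ij}\partial_{ij}U+\sum b^i\partial_iU+cU=0$ with $C^{k-2,\beta}$ coefficients. Then $U$ is of class $C^{k,\beta}$ on a smaller closed half ball. This is \cite[Theorem 6.19]{GT}, applied to a cutoff of $U$.

\item\label{E3} \emph{Analyticity} \cite[Section 8.6]{Hor}. A distributional solution of $(\Delta+\lambda)G=0$ in a connected open set is real analytic. So it is zero if it vanishes on a nonempty open subset.
\end{enumerate}

The last ingredient is the usual parametric form of Smale's theorem \cite{Sma}; see \cite[Theorem 5.4]{Hen}.

\begin{thm}[Transversality]\label{thm:trans}
Let $\mathcal Z$ be a separable metrizable smooth Banach manifold, $P$ an open subset of a separable Banach space, and $E$ a Banach space. Let $\Phi:\mathcal Z\times P\to E$ be of class $C^r$, $r\geq1$. Suppose that at every zero $(z,F)$ of $\Phi$, the differential $D\Phi$ is onto and the partial differential $D_z\Phi$ is Fredholm of index less than $r$. Then for all $F$ in a residual subset of $P$, the map $D_z\Phi$ is onto at every zero of $\Phi(\cdot,F)$.
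\end{thm}

\section{Generic nondegeneracy of Dirichlet eigenfunctions}\label{sec:generic}

Call a Dirichlet eigenfunction $u$ \emph{nondegenerate} if zero is a regular value both of $u:\Om\to\R$ and of $\partial_\nu u:\partial\Om\to\R$.

\begin{thm}[\cite{Uhl,PZ}]\label{thm:generic}
Let $k>n$ and let $M$ be as in Theorem \ref{thm:main}. For all $F$ in a residual subset of $\Emb_k(M,\R^n)$, every Dirichlet eigenfunction of $\inte F(M)$ is nondegenerate.
\end{thm}

\subsection{A solvability lemma}

In the following lemma, $s$ represents a variation of the domain and $v$ a variation of the eigenfunction. In the application, $\ell(v)$ will be the value of $v$ at an interior point, or a transversal derivative of $v$ at a boundary point.

\begin{lem}\label{lem:solve}
Let $\Om$ be a $C^k$ domain, $k\geq3$. Let $u$ be a Dirichlet eigenfunction with eigenvalue $\lambda$, and set $L=\Delta+\lambda$. Let $x\in\overline\Om$, and let $\ell$ be a nonzero bounded linear functional on $X^2(\Om)$ which vanishes on $C_c^\infty(\Om\setminus\{x\})$. Then for all $f\in W^{k-2,p}(\Om)$ and $a\in\R$, there are $v\in X^k(\Om)$ and $s\in C_c^\infty(\R^n,\R^n)$ such that
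\[
 Lv-L(s\cdot\nabla u)=f,\qquad \ell(v)=a.
\]
\end{lem}

\begin{proof}
Since $Lu=0$, we have $L(s\cdot\nabla u)=\Delta s\cdot\nabla u+2\sum_{i,j}\partial_is_j\,\partial_{ij}u\in W^{k-2,p}(\Om)$. By \ref{E1}, any solution $v\in X^2(\Om)$ therefore lies in $X^k(\Om)$. So it is enough to show that the linear map
\[
 T:X^2(\Om)\times C_c^\infty(\R^n,\R^n)\to L^p(\Om)\times\R,\qquad
 T(v,s)=\big(Lv-L(s\cdot\nabla u),\ \ell(v)\big)
\]
is onto. Its range is closed, because it contains the range of the Fredholm operator $T(\cdot,0)$. Let $(G,c)\in L^{p'}(\Om)\times\R$ annihilate the range, where $p'$ is the dual exponent. This means that
\begin{alignat}{2}
 \int_\Om G\,Lv+c\,\ell(v)&=0 &\qquad&\text{for all }v\in X^2(\Om),\label{eq:ann1}\\
 \int_\Om G\,L(s\cdot\nabla u)&=0 &&\text{for all }s\in C_c^\infty(\R^n,\R^n).\label{eq:ann2}
\end{alignat}
By the Hahn--Banach theorem, it remains to prove that $G=0$ and $c=0$. Extend $G$ by zero to $\R^n$. By \eqref{eq:ann1}, $LG=0$ in $\Om\setminus\{x\}$ in the sense of distributions.

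The gradient of $u$ is nonzero somewhere on $\partial\Om$. Otherwise, by Green's formula, the zero extension of $u$ would solve $Lu=0$ in $\R^n$, contrary to \ref{E3}. So we may choose an open ball $B$ centered on $\partial\Om$ and an index $i$ such that $\partial_iu\neq0$ on $\overline B\cap\overline\Om$.

Let $\zeta\in C_c^\infty(B)$. As $\partial_iu\in W^{2,p}(\Om)\subset C^1(\overline\Om)$, the function $\zeta/\partial_iu$, taken to be zero outside $B$, belongs to $W^{2,p}(\Om)$. Approximate it in $W^{2,p}(\Om)$ by functions $\sigma_m\in C_c^\infty(\R^n)$. Then $\sigma_m\partial_iu\to\zeta$ in $W^{2,p}(\Om)$. Taking $s=\sigma_me_i$ in \eqref{eq:ann2} and passing to the limit, we get $\int_{\R^n}G\,L\zeta=0$. Hence $LG=0$ in the whole ball $B$.

Thus $LG=0$ in the open set $(\Om\setminus\{x\})\cup B$, which is connected because $n\geq2$. Since $G$ vanishes on the nonempty open set $B\setminus\overline\Om$, \ref{E3} gives $G=0$. Now \eqref{eq:ann1} reads $c\,\ell=0$, so $c=0$.
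\end{proof}

\subsection{Zero is a regular value in the interior and on the boundary}\label{sec:regular}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The set $P=\Emb_k(M,\R^n)$ is open in the separable Banach space $C^k(M,\R^n)$. Fix a smooth Riemannian metric on $M$, and let
\[
 X=W^{k,p}(M)\cap W_0^{1,p}(M),\qquad Y=W^{k-2,p}(M),\qquad S=\Big\{u\in X:\int_Mu^2=1\Big\}.
\]
Then $S$ is a smooth hypersurface in $X$, and $X=T_uS\oplus\R u$ for $u\in S$. For $F\in P$, define $\Delta_Fv=\Delta(v\circ F^{-1})\circ F$. In local coordinates, the coefficients of $\Delta_F$ are polynomials in $DF$, $D^2F$ and $1/\det DF$. Hence $F\mapsto\Delta_F\in\mathcal L(X,Y)$ is smooth.

Let $\Sigma$ be either $\inte M$ or $\partial M$, and let $r=\dim\Sigma$. For $x\in\Sigma$, put
\[
 \ell_x(v)=\begin{cases} v(x) & \text{if }\Sigma=\inte M,\\ \partial_\tau v(x) & \text{if }\Sigma=\partial M,\end{cases}
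\]
where $\tau$ is the outer unit normal of the fixed metric. Since $X\subset C^{k-1}(M)\subset C^n(M)$, in both cases $(v,x)\mapsto\ell_x(v)$ is of class $C^r$. This is the only use of $k>n$, apart from its consequence $k\geq3$. For $v\in X$, the function $\partial_\tau v$ is a positive $C^1$ multiple of $\partial_\nu(v\circ F^{-1})\circ F$. So it suffices to prove the following for each of the two choices of $\Sigma$: for a residual set of $F$, if $u\in S$ and $(\Delta_F+\lambda)u=0$, then zero is a regular value of
\[
 h_u:\Sigma\to\R,\qquad h_u(x)=\ell_x(u).
\]

We apply Theorem \ref{thm:trans}, with $z=(u,\lambda,x)$, to the $C^r$ map
\[
 \Phi:(S\times\R\times\Sigma)\times P\to Y\times\R,\qquad
 \Phi(u,\lambda,x,F)=\big((\Delta_F+\lambda)u,\ \ell_x(u)\big).
\]
Consider a zero of $\Phi$. Use $F$ to identify $M$ with $\overline\Om=F(M)$, and write $L=\Delta+\lambda$. For $(v,\eta,\xi)\in T_uS\times\R\times T_x\Sigma$,
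\begin{equation}\label{eq:Dz}
 D_z\Phi(v,\eta,\xi)=\big(A(v,\eta),\ \ell_x(v)+dh_u(\xi)\big),\qquad A(v,\eta):=Lv+\eta u.
\end{equation}

\emph{The index.} Under the isomorphism $(v,\eta)\mapsto v+\eta u$ from $T_uS\times\R$ to $X$, the operator $A$ is a rank one perturbation of $L$. So $A$ is Fredholm of index zero by \ref{E1}. Since $D_z\Phi$ differs from $(v,\eta,\xi)\mapsto(A(v,\eta),0)$ by an operator of finite rank, it is Fredholm of index $r-1$.

\emph{Surjectivity.} Let $s\in C_c^\infty(\R^n,\R^n)$, $F_t=\mathrm{id}+ts$ and $\dot\Delta=\frac{d}{dt}\Delta_{F_t}|_{t=0}$. For $g\in C_c^\infty(\R^n)$, differentiating the identity $\Delta_{F_t}(g\circ F_t)=(\Delta g)\circ F_t$ gives the familiar commutator formula
\[
 \dot\Delta g=s\cdot\nabla\Delta g-\Delta(s\cdot\nabla g).
\]
By density it holds for all $g\in W^{3,p}(\Om)$. In particular $\dot\Delta u=-L(s\cdot\nabla u)$, and so
\[
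 D\Phi(v,0,0,s)=\big(Lv-L(s\cdot\nabla u),\ \ell_x(v)\big).
\]
The functional $\ell_x$ is bounded on $X^2(\Om)\subset C^1(\overline\Om)$, is nonzero, and vanishes on $C_c^\infty(\Om\setminus\{x\})$. By Lemma \ref{lem:solve}, the right side takes every value in $Y\times\R$ as $v$ ranges over $X$ and $s$ varies. We may take $v\in T_uS$ by subtracting a multiple of $u$, because $Lu=0$ and $\ell_x(u)=0$. Hence $D\Phi$ is onto.

\emph{Conclusion.} By Theorem \ref{thm:trans}, for a residual set of $F$ the map \eqref{eq:Dz} is onto at every zero of $\Phi(\cdot,F)$. At such a zero $A$ is onto, and hence injective, since its index is zero. A solution of $D_z\Phi(v,\eta,\xi)=(0,1)$ must then have $(v,\eta)=0$, and therefore $dh_u(\xi)=1$. Thus $dh_u\neq0$ at every zero of $h_u$.
\end{proof}

\begin{rmk}
Generic simplicity of the spectrum \cite{Mic,Uhl} was not used, and it follows from the proof. An eigenspace of dimension at least two contains some $u\in S$ vanishing at a prescribed interior point, together with a nonzero $v\in T_uS$. Then $A(v,0)=0$, so $A$ is not injective.
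\end{rmk}

\section{Boundary factorization of Dirichlet eigenfunctions}\label{sec:bd}

Let $\Om$ be a $C^k$ domain with $k\geq3$, and let $\varphi\in X^k(\Om)$ solve $-\Delta\varphi=1$. By the maximum principle and the Hopf lemma, $\varphi>0$ in $\Om$ and $\partial_\nu\varphi<0$ on $\partial\Om$.

\begin{prop}\label{prop:factor}
Every Dirichlet eigenfunction of $\Om$ can be written as $u=\varphi w$ with $w\in C^{k-1}(\overline\Om)$. On $\partial\Om$ we have
\begin{equation}\label{eq:bdry}
 \partial_\nu u=w\,\partial_\nu\varphi,\qquad 2\,\partial_\nu\varphi\,\partial_\nu w=w.
\end{equation}
\end{prop}

\begin{proof}
The quotient $w=u/\varphi$ is smooth in $\Om$. Near a given boundary point, choose Euclidean coordinates in which the point is $0$ and $\nu(0)=-e_n$. Since $\varphi\in C^{k-1,\beta}(\overline\Om)$ and $\partial_n\varphi(0)>0$, the map
\[
 H(x)=(x_1,\dots,x_{n-1},\varphi(x))
\]
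is a $C^{k-1,\beta}$ diffeomorphism from a neighborhood of $0$ in $\overline\Om$ onto a neighborhood of $0$ in $\{y_n\geq0\}$. The function $U=u\circ H^{-1}$ is of class $C^{k-1,\beta}$ and vanishes on $\{y_n=0\}$. As $\Delta H_i=0$ for $i<n$ and $\Delta H_n=-1$, the chain rule turns $\Delta u+\lambda u=0$ into
\[
 \sum_{i,j}a^{ij}\partial_{ij}U-\partial_nU+\lambda U=0,\qquad a^{ij}=(\nabla H_i\cdot\nabla H_j)\circ H^{-1}.
\]
This equation is uniformly elliptic near $0$. Its coefficients involve only first derivatives of $H$, so they are of class $C^{k-2,\beta}$. By \ref{E2}, $U$ is of class $C^{k,\beta}$ near $0$. Consequently
\[
 U(y)=y_nW(y),\qquad\text{where}\quad W(y)=\int_0^1\partial_nU(y_1,\dots,y_{n-1},ty_n)\,dt
\]
is of class $C^{k-1}$. Thus $w=W\circ H$ is of class $C^{k-1}$ up to the boundary.

The first identity in \eqref{eq:bdry} follows by differentiating $u=\varphi w$. Since $k-1\geq2$, we may differentiate twice and obtain
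\[
 -\lambda u=\Delta(\varphi w)=\varphi\,\Delta w+2\nabla\varphi\cdot\nabla w-w\qquad\text{on }\overline\Om.
\]
On $\partial\Om$ we have $u=\varphi=0$ and $\nabla\varphi=(\partial_\nu\varphi)\nu$, which gives the second identity.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem \ref{thm:main} is the combination of Theorem \ref{thm:generic} and the next proposition.

\begin{prop}\label{prop:geom}
Let $u$ be a nondegenerate Dirichlet eigenfunction of a $C^k$ domain $\Om$, $k\geq3$. Then $N_u$ is a compact embedded $C^{k-1}$ hypersurface with boundary which meets $\partial\Om$ orthogonally, and $\partial N_u=N_u\cap\partial\Om$ is a $C^{k-1}$ embedded submanifold of $\partial\Om$.
\end{prop}

\begin{proof}
Let $w\in C^{k-1}(\overline\Om)$ be given by Proposition \ref{prop:factor}. It equals $u/\varphi$ in $\Om$ and $\partial_\nu u/\partial_\nu\varphi$ on $\partial\Om$. So zero is a regular value of both $w|_\Om$ and $w|_{\partial\Om}$. By the regular value theorem for manifolds with boundary, $Z=\{w=0\}$ is a compact embedded $C^{k-1}$ hypersurface of $\overline\Om$, and its boundary $\partial Z=Z\cap\partial\Om$ is a $C^{k-1}$ embedded submanifold of $\partial\Om$. The interior of $Z$ is $\{u=0\}\cap\Om$ and is dense in $Z$. Hence $Z=N_u$.

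At a point of $\partial N_u$, the nonzero vector $\nabla w$ is normal to $N_u$. There $w=0$, so the second identity in \eqref{eq:bdry} gives $\nabla w\cdot\nu=0$. The normals of $N_u$ and $\partial\Om$ are therefore perpendicular.
\end{proof}

\section{The case of lower regularity}\label{sec:low}

\begin{proof}[Proof of Proposition \ref{prop:low}]
For $\Lambda\in\mathbb N$, let $\mathcal G_\Lambda$ be the set of $F\in\Emb_k(M,\R^n)$ for which all Dirichlet eigenfunctions with eigenvalue at most $\Lambda$ are nondegenerate. By Proposition \ref{prop:geom}, it suffices to show that each $\mathcal G_\Lambda$ is dense and open.

Choose $m>\max\{k,n\}$. By Theorem \ref{thm:generic} and Baire's theorem, $\mathcal G_\Lambda$ contains a dense subset of $\Emb_m(M,\R^n)$. The latter space is dense in $\Emb_k(M,\R^n)$, so $\mathcal G_\Lambda$ is dense.

If $\mathcal G_\Lambda$ is not open, there are embeddings $F_j\to F\in\mathcal G_\Lambda$ and degenerate eigenfunctions $u_j$ of $\Delta_{F_j}$ with eigenvalues in $(0,\Lambda]$. Normalize them by $\|u_j\|_{C^2(M)}=1$. As operators from $W^{3,p}(M)\cap W^{1,p}_0(M)$ to $W^{1,p}(M)$, the $\Delta_{F_j}$ converge in norm to the isomorphism $\Delta_F$. So $u_j$ is bounded in $W^{3,p}(M)$. After passing to a subsequence, $u_j$ converges in $C^2(M)$ to an eigenfunction $u$ of $\Delta_F$ with eigenvalue at most $\Lambda$, and $u$ is nondegenerate.

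Let $\rho$ be a smooth function on $M$ which is positive in $\inte M$, with $\rho=0$ and $d\rho\neq0$ on $\partial M$. The integral formula for division used in Section \ref{sec:bd} shows that $u_j/\rho\to u/\rho$ in $C^1(M)$. Nondegeneracy of an eigenfunction is equivalent to the following conditions on its quotient $q$ by $\rho$:
\[
 |q|+|dq|>0\quad\text{on }M,\qquad |q|+|d(q|_{\partial M})|>0\quad\text{on }\partial M.
\]
These conditions are open in $C^1(M)$, since $M$ is compact. Hence $u_j$ is nondegenerate for large $j$, a contradiction.
\end{proof}

\end{document}
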